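\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qs}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\FIPS}{\mathbf{FIPS}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\uConf}{uConf}
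\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Lef}{Lef}

\title{\normalsize\textbf{The moduli space of mirror stops for toric Calabi--Yau varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbieri, Hanlon and Hicks conjectured that the Fayet--Iliopoulos parameter space of a toric Calabi--Yau variety has the homotopy type of the space of stops isotopic to the mirror FLTZ stop. Taking stops to be Liouville hypersurfaces, we decide in which dimensions this holds. For surfaces it is true once the translations of the mirror torus are divided out: the space of stops mirror to the $A_{n-1}$ singularity is weakly equivalent to the complement of the discriminant.

In every dimension at least three the conjecture is false, with or without that quotient. From dimension four onward it already fails for fundamental groups.
\end{abstract}

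\section{Introduction}

Toric homological mirror symmetry identifies the derived category of a toric variety with a partially wrapped Fukaya category. The symplectic manifold is the cotangent bundle of a torus $\TT$, and the stop is the FLTZ Legendrian in $Y=S^*\TT$ \cite{FLTZ}. This equivalence is expected to vary over a stringy K\"ahler moduli space. In the Calabi--Yau case the customary model for that space is the Fayet--Iliopoulos parameter space $\FIPS$, which parameterizes nonsingular Hori--Vafa potentials up to rescaling.

This model is built from the complex geometry of the mirror, whereas the Fukaya category sees only the stop. One would like to recover the moduli space from the stop alone. Barbieri, Hanlon and Hicks proposed that this is possible.

\begin{conj}[{\cite[Conjecture 1.3]{BHH}}]\label{conj}
For a toric Calabi--Yau variety, $\FIPS$ is homotopy equivalent to the moduli space of stops isotopic to the FLTZ stop.
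\end{conj}

Two points need to be made precise. The first is the meaning of isotopy. In \cite{BHH} a moduli space is defined only for surfaces, using Legendrian graphs whose edges may contract. If contraction is unrestricted, a stabilized edge can be shrunk away, and the Fukaya category is not locally constant. We therefore require a Legendrian to move together with a ribbon. That is, we use stops in the sense of Liouville hypersurfaces, whose isotopies do preserve the category \cite{Syl,GPS}. This notion makes sense in every dimension.

The second point is that $\TT$ acts on stops by translation, while the corresponding action on potentials has been divided out in $\FIPS$. For $\CC^2$, the space $\FIPS$ is a point, but we will see that the space of stops is equivalent to $\TT$. So the meaningful comparison is between $\FIPS$ and the homotopy quotient of the space of stops by $\TT$.

\subsection{Results}

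Let $P\subset\RR^m$ be a full-dimensional lattice simplex and let $A=P\cap\ZZ^m$. The cone over $\{1\}\times P$ defines a toric Calabi--Yau stack $\check X_P=[\CC^{m+1}/G]$. For $P=[0,n]$ this is the $A_{n-1}$ singularity. Let $\cU_P\subset\CC^A$ be the complement of the principal $A$-determinant, so that $\FIPS\simeq\cU_P\hq\TT$, where $\hq$ denotes the homotopy quotient. In Section~\ref{sec:stops} we write down a ribbon of the FLTZ Legendrian of $\check X_P$. We denote its path component in the space of all stops by $\cS_P$, and we construct a $\TT$-equivariant map
\[
\St\colon\cU_P\to\cS_P .
\]

Our first result proves the conjecture for surfaces.

\begin{mainthm}\label{thmA}
For $P=[0,n]$ with $n\ge1$, the map $\St$ is a weak homotopy equivalence. Hence $\cS_P\hq\TT$ is weakly equivalent to $\FIPS$.
\end{mainthm}

\begin{maincor}\label{corB}
For $P=[0,n]$, the space $\cS_P$ is aspherical with fundamental group $\ZZ\times\mathcal B_{n,1}$, where $\mathcal B_{n,1}$ is the annular braid group. It contains the standard ribbon of the FLTZ graph of every toric crepant partial resolution of $\check X_P$. The inclusion of the space $\cS^{emb}$ of stops with embedded Lagrangian projection (Section~\ref{sub:An}) is a weak equivalence.
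\end{maincor}

Thus annular braids and translations account for every loop of stops, and the braids satisfy no further relations. The last sentence of the corollary is the ribbon form of the conjecture that closes \cite[Section 3]{BHH}.

Our second main result shows that surfaces are exceptional.

\begin{mainthm}\label{thmC}
\begin{enumerate}[(1)]
\item For every $m\ge2$ there is a simplex $P\subset\RR^m$ such that $\cS_P$ is not weakly equivalent to $\cU_P$, and neither $\cS_P$ nor $\cS_P\hq\TT$ is weakly equivalent to $\FIPS$. It can be chosen so that $\check X_P$ has a smooth toric crepant resolution. For $m=2$ one can take $\check X_P=[\CC^3/(\ZZ/18)^2]$.
\item For every $m\ge3$ there is a simplex $P\subset\RR^m$ such that $\pi_1(\cS_P)$ and $\pi_1(\cS_P\hq\TT)$ contain $\ZZ^5$, while $\pi_1(\FIPS)$ does not contain $\ZZ^2$.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thmA} uses convex surface theory in families to show that a stop can move only through translations and mapping classes of its ribbon. For Theorem~\ref{thmC}, we observe that the singular points of a mirror hypersurface can be smoothed independently in the symplectic category. Starting with curves, the total Milnor number can exceed the number of coefficients. This produces essential tori of stops that are too large to fit in $\FIPS$.

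\subsection{Related results}

We know of no earlier computation of the homotopy type of a moduli space of FLTZ stops. The following works are the closest to ours.
\begin{itemize}
\item In \cite{BHH}, the group $\mathcal B_{n,1}$ is embedded in the fundamental group of a space of graphs on a cylinder, and the induced autoequivalences are identified. That gives a supply of loops of stops. Theorem~\ref{thmA} gives the opposite bound, in all degrees.
\item \v Spenko and Van den Bergh \cite{SV} transport the Liouville structure of the Hori--Vafa fiber over $\cU_P$. Skeleta of tailored fibers are computed in \cite{Nad,GS,Zhou}. Section~\ref{sec:stops} follows these ideas, in a form that keeps track of the embedding in $Y$.
\item Our main input from contact topology is the theorem of Eliashberg and Mishachev \cite{EM} on tight structures on the ball. Parametric cutting along convex discs is due to Fern\'andez, Mart\'inez-Aguinaga and Presas \cite{FMP}. Our use of parallel level surfaces is modeled on Hatcher's \cite{Hat76}. We also need the contactomorphism group of $T^3$. Its components were found by Giroux and Massot \cite{GM}, and the fundamental group of the space of contact structures by Geiges and Klukas \cite{GK}. Since we need all degrees, we include a proof.
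\item Modifying a singular variety locally in the symplectic category is a familiar technique; see \cite{ST}. Multiplying the singularities of a curve by a covering is the method of Hirano \cite{Hir}.
\end{itemize}

\subsection{Conjectures and Questions}

Our threefold example separates the homotopy types without saying in which degree they differ.

\begin{qs}
For toric Calabi--Yau threefolds, does $\St$ induce an isomorphism on fundamental groups?
\end{qs}

We do not address the conjecture on planar graphs \cite[Conjecture 1.4]{BHH}, and we make no claims about categories.

\subsection{Outline}

Section~\ref{sec:stops} constructs $\St$ and compares it with the FLTZ Legendrian. Section~\ref{sec:surfaces} proves Theorem~\ref{thmA} and Corollary~\ref{corB}. Section~\ref{sec:higher} proves Theorem~\ref{thmC} and is independent of Section~\ref{sec:surfaces}. Appendix~\ref{app} contains the parametric convex surface theory, which is used only through Proposition~\ref{prop:input}. Throughout, ``equivalence'' and ``contractible'' are meant in the weak sense.

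\section{Stops from Hori--Vafa potentials}\label{sec:stops}

\subsection{Potentials and stops}

Let $\TT=\RR^{m+1}/\ZZ^{m+1}$ have coordinates $(q_0,q)$, where $q=(q_1,\dots,q_m)$. The covectors $dq_0+r\cdot dq$, with $r\in\RR^m$, form a chart $Y_0\subset Y$ with contact form $\alpha=dq_0+r\cdot dq$.

\begin{df}
A \emph{stop} is a compact hypersurface with boundary $F\subset Y$ on which some contact form restricts to a Liouville form whose Liouville field $Z$ points outward. Its \emph{core} is the set of points whose $Z$-trajectory never reaches $\partial F$. We call $F$ a \emph{ribbon} of its core.
\end{df}

Stops carry the $C^\infty$ topology. Being a stop is a $C^1$-open condition, so admitting stops of class $C^2$ does not change the homotopy type. If $h$ is an $\RR/\ZZ$-valued function on a domain in $T^*T^m$, the graph $\{q_0=-h\}$ carries the form and Liouville field
\[
\lambda_h=r\cdot dq-dh,\qquad Z=(r-h_q)\cdot\partial_r+h_r\cdot\partial_q .
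\]
A graph over a compact domain is therefore a stop as soon as $Z$ points outward.

View $f\in\CC^A$ as a Laurent polynomial. It is \emph{nonsingular along} a face $\sigma$ of $P$ if its truncation $f_\sigma$ has no singular zero in $(\CC^*)^m$. The affine variety $\cU_P$ consists of the $f$ that are nonsingular along every face, including $P$; see \cite[Chapter 10]{GKZ} and \cite[Section 3.1]{SV}. The torus $(\CC^*)^{m+1}$ acts by rescaling $f$ and its variables. The stabilizers are finite, and the quotient stack is $\FIPS$.

\subsection{The stop of a Laurent polynomial}

Fix a positive definite symmetric matrix $Q$. The choice lies in a convex set and will not matter. Identify $T^*T^m$ with $(\CC^*)^m$ by $z_j=\exp2\pi((Qr)_j+iq_j)$, and write $\{a,b\}=a_r\cdot b_q-a_q\cdot b_r$.

\begin{df}
A smooth function $f\colon(\CC^*)^m\to\CC$ is \emph{admissible} if $\{\mathrm{Re}\,f,\mathrm{Im}\,f\}>0$ along $f^{-1}(0)$, and if outside a compact set $f$ equals an element of $\CC^A$ that is nonsingular along all proper faces. In families we require the compact set to be locally uniform.
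\end{df}

Elements of $\cU_P$ are admissible. For admissible $f$, put
\[
g=\tfrac1{2\pi}\log|f|,\qquad h=\tfrac1{2\pi}\arg f,\qquad \psi=\tfrac12\,r\cdot Qr-g .
\]
Let $F_f^\circ$ be the graph $\{q_0=-h\}$ over $\{f\ne0\}$. It is a copy of the Hori--Vafa fiber $\{z_0f(z)=1\}$. The function $\psi$ is proper and bounded below on it.

\begin{lem}\label{lem:finite}
For a compact family of admissible functions there is a constant $c$ such that $Z\psi>0$ on $\{\psi\ge c\}$.
\end{lem}

\begin{proof}
We have $Z\psi=(Qr-g_r)\cdot(r-h_q)-g_q\cdot h_r$. Where $f$ is holomorphic, this equals $(r-h_q)\cdot Q(r-h_q)+g_q\cdot Qg_q$. It is then positive unless $Df=rf$, where $D_j=z_j\partial_{z_j}$.

Suppose there were solutions of $Df=rf$ with $|r|\to\infty$. Pass to a subsequence along which the coefficients $c_a$ converge and $[z^a]_{a\in A}$ converges in projective space. The limit lies in the orbit of a proper face $\sigma$. So for a vertex $a_0$ of $\sigma$ and some $\zeta\in(\CC^*)^m$, the monomial $z^{a-a_0}$ tends to $\zeta^{a-a_0}$ if $a\in\sigma$, and to $0$ otherwise.

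Since $z^{-a_0}Df$ is bounded and $|r|\to\infty$, we get $f_\sigma(\zeta)=0$. Hence $z^{-a_0}Df$ tends to $\sum_{a\in\sigma}(a-a_0)c_a\zeta^{a-a_0}$. This vector is parallel to $\sigma$, and it is nonzero by nonsingularity. Any limit $e$ of $r/|r|$ is therefore parallel to $\sigma$. But $(a-a_0)\cdot Qr$ is bounded for $a\in\sigma$, which gives $e\cdot Qe=0$, a contradiction.

So $Z\psi>0$ outside a fixed compact subset of $(\CC^*)^m$. Inside that subset, large $\psi$ forces small $|f|$. There $Z\psi=\{\mathrm{Re}\,f,\mathrm{Im}\,f\}/(4\pi^2|f|^2)+O(1/|f|)$, which is positive.
\end{proof}

Thus $F_f=F_f^\circ\cap\{\psi\le c\}$ is a stop and a deformation retract of $F_f^\circ$. Choosing $c$ continuously and $\TT$-invariantly on $\cU_P$ defines the equivariant map $\St(f)=F_f$.

\subsection{Comparison with the FLTZ Legendrian}

Let $a_0,\dots,a_m$ be the vertices of $P$. Let $p_i$ be the barycentric coordinates of $r$, and put $\phi_i=2\pi(q_0+a_i\cdot q)$. Then $\sum p_i=1$ and $2\pi\alpha=\sum p_i\,d\phi_i$. The FLTZ Legendrian of $\check X_P$ is
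\[
\Lambda_P=\{p_i\ge0\text{ for all }i,\text{ and }\phi_i\in2\pi\ZZ\text{ whenever }p_i>0\}.
\]

\begin{prop}\label{prop:fltz}
The path component $\cS_P$ of the space of stops that contains $\St(\cU_P)$ contains a $C^2$ ribbon of $\Lambda_P$.
\end{prop}

\begin{proof}
For $s\in[0,1]$ put $\eta_s(p)=(1-s)\max(p,0)^3+se^p$ and $W=\sum\eta_s(p_i)e^{\sqrt{-1}\phi_i}$. The hypersurface $F_s^\circ=\{W\in\RR_{>0}\}$ is a graph over an open subset of $T^*T^m$. Abbreviate $\eta_i=\eta_s(p_i)$ and $\eta_i'=\eta_s'(p_i)$. The Liouville field of $F_s^\circ$ is given by
\[
Zp_i=p_i-\frac{\eta_i\cos\phi_i}{W},\qquad
Z\phi_i=\frac{\eta_i'\sin\phi_i-\nu}{W},\qquad
\nu=\sum_j p_j\eta_j'\sin\phi_j .
\]
Indeed, this field is tangent to $F_s^\circ$, and its contraction with $\sum dp_i\wedge d\phi_i$ is $\sum p_id\phi_i-W^{-1}d\,\mathrm{Im}\,W$.

For $s=0$ we have $\nu=3\,\mathrm{Im}\,W=0$. The function $L=\sum\eta_0(p_i)(1-\cos\phi_i)+\sum\eta_0(-p_i)$ vanishes exactly on $\Lambda_P$, and
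\[
ZL=3L+W^{-1}\sum\eta_i\eta_i'(1-\cos\phi_i).
\]
For small $\delta$ the set $\{L\le\delta\}\subset F_0^\circ$ is compact, and on it $3L\le ZL\le\mathrm{const}\cdot L$. It is therefore a ribbon of $\Lambda_P$.

For $s>0$ choose $\Phi$ with $\Phi'=p\eta_s'/\eta_s$, and set $\psi_s=\sum\Phi(p_i)-\log W$. Since $\Phi$ grows quadratically, $\psi_s$ is proper and bounded below, locally uniformly in $s$. A direct computation gives
\[
Z\psi_s=\sum\frac{\eta_i'}{\eta_i}\,\bigl|p_i-\eta_ie^{\sqrt{-1}\phi_i}/W\bigr|^2 .
\]
At a zero of this expression, $\phi_i\in2\pi\ZZ$ whenever $p_i>0$. The largest $p_i$ is at least $1/(m+1)$, which gives $W\ge(m+1)^{-2}$. Every negative $p_j$ then satisfies $|p_j|\le s(m+1)^2$. So the zeros stay in a compact set and approach $\Lambda_P$ as $s\to0$. In particular, large sublevel sets of $\psi_s$ form a path of stops for $s\in(0,1]$.

Let $D\subset T^*T^m$ be the projection of $\{L\le\delta\}$. For small $s$, the part of $F_s^\circ$ over $D$ is still a stop, and it contains all zeros of $Z\psi_s$ in its interior. Every backward trajectory accumulates at such zeros, so it enters $D$. Every trajectory leaving $D$ has $\psi_s\to\infty$. Hence the flow of $Z$ deforms this stop, through stops, to a large sublevel set of $\psi_s$.

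Finally let $\varphi=\frac12\sum p_i^2$, and choose $Q$ so that $\nabla\varphi=2\pi Qr+b$ with $b$ constant. Since $(a_i-a_j)\cdot\nabla\varphi=p_i-p_j$, we have $F_1^\circ=F_f^\circ$ for $f=\sum e^{a_i\cdot b}z^{a_i}\in\cU_P$. The same flow argument joins a large sublevel set of $\psi_1$ to $F_f$.
\end{proof}

\subsection{Worked Example: the $A_{n-1}$ singularity}\label{sub:An}

Let $P=[0,n]$ and let $C=T^*S^1$ have coordinates $(q_1,r)$. Then $\Lambda_P$ consists of the circles $\{r=0,\ q_0=0\}$ and $\{r=n,\ q_0+nq_1=0\}$, joined by $n$ arcs on which $q_0=nq_1=0$. Recording the constant term and the roots of a polynomial gives $\cU_P\cong\CC^*\times\uConf_n(C)$.

Let $\cS^{emb}$ be the space of graphs $\{q_0=-h\}$ over subsurfaces $C'\subset C$ with the following properties:
\begin{itemize}
\item $C'$ is an essential annulus with $n$ holes; we call the two outer boundary circles its \emph{ends};
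\item $h$ has degree $0$ on the lower end and degree $1$ around each hole;
\item $\lambda_h$ is positive on $\partial C'$.
\end{itemize}
This space contains $\St(\cU_P)$. The FLTZ graph of any toric crepant partial resolution projects to an embedded graph with $n$ bounded faces of area one \cite[Section 5.3]{BHH}. Its standard ribbon is thin and tangent to the contact planes along the graph, so it also lies in $\cS^{emb}$.

\begin{lem}\label{lem:emb}
The map $\St\colon\cU_P\to\cS^{emb}$ is an equivalence.
\end{lem}

\begin{proof}
For given $C'$, a suitable $h$ exists exactly when $\lambda_h$ has positive integral over each boundary circle. This means that each hole has area less than $1$, and that $\int r\,dq_1$ is negative on the lower end and exceeds $n$ on the upper end. The suitable $h$ then form a convex set modulo integer constants, and this space is equivalent to the circle of constants.

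The area conditions persist when $C'$ is enlarged, and any compact family of subsurfaces can be enlarged to satisfy them. So the space of allowed $C'$ is equivalent to the space of all $C'$, which is equivalent to $\uConf_n(C)$. The map $\St$ covers this equivalence, and on fibers it is the argument map $\CC^*\to S^1$ up to sign.
\end{proof}

\section{The moduli space of stops for surfaces}\label{sec:surfaces}

In this section $P=[0,n]$. Thus $Y=T^3$ with $\xi=\ker(\cos\theta\,dq_0+\sin\theta\,dq_1)$, and $r=\tan\theta$ on $Y_0$. Define the \emph{inner layer}
\[
H=\{-\tfrac14\cos2\pi q_0\le r\le n+\tfrac14\cos2\pi(q_0+nq_1)\}\subset Y_0
\]
and the \emph{outer layer} $O=Y\setminus\mathrm{int}\,H$. The interior of $H$ contains $\Lambda_P$. The lower boundary torus $T_-$ is invariant under $\partial_{q_1}$, and the upper one $T_+$ under $\partial_{q_1}-n\partial_{q_0}$. Each is convex, with two dividing curves in that direction.

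Call a compact tight contact $3$-manifold with convex boundary \emph{rigid} if its contact structure lies in a contractible component of the space of contact structures fixed near the boundary. A \emph{product disc} is a properly embedded disc whose boundary meets the dividing set in two points. Appendix~\ref{app} proves the following.

\begin{prop}\label{prop:input}
\begin{enumerate}[(1)]
\item The inclusion $\TT\to\Cont_0(Y)$ is an equivalence.
\item The outer layer $O$ is rigid.
\item Rigidity is unchanged by attaching invariant collars and by cutting along product discs.
\end{enumerate}
\end{prop}

\subsection{The complement of a ribbon}

Fix a smooth standard ribbon $F\in\cS^{emb}$ of $\Lambda_P$ inside $H$, and put $\lambda=\alpha|_F$. Translation in $q_0$ gives a neighborhood $N=F\times[-\delta,\delta]\subset\mathrm{int}\,H$ with contact form $dz+\lambda$. Let $M$ be its complement, with corners rounded. The boundary of $M$ is convex with dividing set $\partial F$.

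\begin{prop}\label{prop:complement}
The contactomorphisms of $Y$ that fix $N$ pointwise and act trivially on $H_1(Y)$ form a contractible group.
\end{prop}

\begin{proof}
We first describe $M\cap H$ smoothly, together with its dividing set. Push $T_\pm$ outward, so that $H$ becomes the product of an annulus in $C$ with the $q_0$-circle. Over $C'$, the complement of $N$ is $F\times I$. Over each hole lies a solid torus. It is attached to $F\times I$ along a longitudinal annulus, because $h$ has degree one around the hole, so it can be absorbed into $F\times I$. Beyond each end lies a copy of $T^2\times I$.

Choose $n$ disjoint arcs in $F$ that join the holes cyclically and cut $F$ into two annuli. Their products with $I$ are product discs. Cutting $M\cap H$ along them leaves two copies $J_\pm$ of $T^2\times I$. One boundary component of $J_\pm$ is $T_\pm$. The other has two dividing curves parallel to the corresponding end of $F$, hence parallel to those of $T_\pm$.

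The layers $J_\pm$ lie in $Y_0$, which is minimally twisting \cite[Section 4]{Hon}. They are therefore nonrotative. Having two dividing curves on each side, they are invariant collars, by (F7) in Appendix~\ref{app}. So the cut manifold is $O$ with invariant collars attached, and $M$ is rigid by Proposition~\ref{prop:input}.

The same cuts show that $M$ is $T^2\times I$ with $1$-handles attached. By Hatcher's theorems \cite{Hat76,Hat83},
\[
\Diff(M,\partial M)\simeq\Diff(T^2\times I,\partial)\simeq\ZZ^2,
\]
and the components are represented by twists along a torus $\{\theta=\mathrm{const}\}$. A nonzero twist changes the class of the $\theta$-circle in $H_1(Y)$. The group in question is thus $\Cont(M,\partial M)\cap\Diff_0(M,\partial M)$. By Gray's theorem, it is the fiber of a fibration from $\Diff_0(M,\partial M)$ to the component of $\xi$ in the space of contact structures. Both of these spaces are contractible.
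\end{proof}

\subsection{Parameterized stops}

Let $\mathcal E$ be the space of embeddings $F\to Y$ whose image is a stop, with the Liouville orientation matching that of $F$.

\begin{lem}\label{lem:param}
Restriction to $F$ is an equivalence from the space of contact embeddings $N\to Y$ to $\mathcal E$.
\end{lem}

\begin{proof}
Let $e_k\in\mathcal E$ be a family indexed by a disc $K$, with given contact extensions $E_k$ to $N$ for $k\in\partial K$. Choose contact forms $\alpha_k$ such that $\lambda_k=e_k^*\alpha_k$ is Liouville, and such that $E_k^*\alpha_k=dz+\lambda$ for $k\in\partial K$. This is possible because on a surface the Liouville condition is convex. The Reeb flow extends every $e_k$ to a strict contact embedding $E_k$ of $(F\times[-\epsilon,\epsilon],dz+\lambda_k)$, compatible with the given extensions.

Let $\widehat F_k$ be the completion of $(F,\lambda_k)$, and put $\lambda_{k,s}=(1-s)\lambda_k+s\lambda$. Moser's argument \cite[Proposition 11.8]{CE} gives contact embeddings
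\[
\Psi_{k,s}\colon(N,dz+\lambda_{k,s})\to\widehat F_k\times\RR .
\]
They start at the inclusion and are constant in $s$ when $\lambda_k=\lambda$. Let $\kappa_t$ be the flow of the contact field $-(Z+z\partial_z)$ on $\widehat F_k\times\RR$. For large $\tau$, the map $\kappa_\tau$ takes the images of all $\Psi_{k,s}$ into $F\times[-\epsilon,\epsilon]$.

Deform $e_k$ first through $E_k\kappa_t|_F$ for $0\le t\le\tau$, and then through $E_k\kappa_\tau\Psi_{k,s}|_F$ for $0\le s\le1$. This stays in $\mathcal E$ and ends at restrictions of contact embeddings of $N$. Over $\partial K$ it is covered by the contact embeddings $E_k\kappa_t$.
\end{proof}

\begin{prop}\label{prop:orbit}
The $\TT$-orbit map of the inclusion $F\subset Y$ is an equivalence onto its component of $\mathcal E$.
\end{prop}

\begin{proof}
By isotopy extension, $\Cont_0(Y)$ fibers over the component of the inclusion in the space of contact embeddings of $N$. The fiber is a union of components of the group in Proposition~\ref{prop:complement}, so it is contractible. Now apply Lemma~\ref{lem:param} and Proposition~\ref{prop:input}(1).
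\end{proof}

\subsection{Proof of Theorem~\ref{thmA} and Corollary~\ref{corB}}

In $H_1(\TT)$, the lower end of $F$ has class $(0,-1)$, the upper end has class $(-n,1)$, and each of the other boundary circles has class $(1,0)$. Every stop in $\cS_P$ therefore has a distinguished lower end and upper end.

Let $\mathcal D$ be the group of orientation-preserving diffeomorphisms of $F$ that preserve each end. The parameterizations by $F$ that respect orientations and ends form a principal $\mathcal D$-bundle $\widetilde\cS\to\cS_P$. Its total space is a union of components of $\mathcal E$. Let $\widetilde\cU\to\cU_P$ be its pullback under $\St$.

The group $\Diff_0(C)$ is equivalent to the circle of rotations, and it acts transitively on $\uConf_n(C)$. Shrinking holes to punctures identifies the stabilizer with $\mathcal D$, up to equivalence. The surface $F_f$ is the complement in $C$ of neighborhoods of the roots of $f$ and of infinity. Therefore $\widetilde\cU\simeq\CC^*\times\Diff_0(C)$, where the first factor is the constant term of $f$. Translation in $q_0$ rotates the constant term. Translation in $q_1$ fixes the constant term and rotates $C$. So any orbit map $\TT\to\widetilde\cU$ is an equivalence.

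In particular $\widetilde\cU$ is connected. Since $\cS_P$ is connected and $\widetilde\cU$ covers a whole fiber of $\widetilde\cS$, the space $\widetilde\cS$ is connected too. By Proposition~\ref{prop:orbit}, any orbit map $\TT\to\widetilde\cS$ is an equivalence. The equivariant map $\widetilde\cU\to\widetilde\cS$ is thus an equivalence of principal $\mathcal D$-bundles, and so $\St$ is an equivalence. This proves Theorem~\ref{thmA}.

The space $\uConf_n(C)$ is aspherical with fundamental group $\mathcal B_{n,1}$. Corollary~\ref{corB} now follows from Section~\ref{sub:An}.\qed

\section{Tori of stops in higher dimensions}\label{sec:higher}

We translate $P$ so that $0\in A$, and we write $\Vol(P)$ for its normalized volume. Call a map from a torus \emph{essential} if it is injective on $\pi_1$.

\subsection{Independent smoothings}

\begin{prop}\label{prop:torus}
Let $f\in\CC^A$ be nonsingular along all proper faces. Suppose that $f^{-1}(0)\subset(\CC^*)^m$ has only simple (ADE) singularities, with total Milnor number $\mu<\Vol(P)$. Then there is a $\TT$-equivariant essential map $\TT\times T^\mu\to\cS_P$.
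\end{prop}

\begin{proof}
\emph{Step 1: a family of stops.} Near the $j$th singular point, choose holomorphic coordinates in which $f$ is in weighted homogeneous normal form. Choose a Milnor ball $B_j$, and a cutoff $\rho_j$ that equals $1$ near $B_j$ and is supported in a slightly larger ball. Let $e_{ji}$ be a monomial basis of the local Jacobian algebra, and set
\[
f_b=f+\sum_j\rho_j\sum_ib_{ji}e_{ji}
\]
for $b$ in a polydisc $\Delta\subset\CC^\mu$. We can choose $\epsilon>0$, and then shrink $\Delta$, so that for all $b\in\Delta$:
\begin{itemize}
\item $f_b|_{\partial B_j}$ is a submersion wherever $|f_b|\le\epsilon$;
\item the critical values of $f_b|_{B_j}$ have modulus less than $\epsilon$;
\item $\{\mathrm{Re}\,f_b,\mathrm{Im}\,f_b\}>0$ on $f_b^{-1}(0)$ outside the interiors of the $B_j$.
\end{itemize}
Then $f_b$ is admissible exactly when none of its local critical values is zero.

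These $b$ form a connected set, which contains the point corresponding to $f+\delta\sum\rho_j$ for small $\delta\ne0$. The functions $f+\delta(s+(1-s)\sum\rho_j)$, for $s\in[0,1]$, are admissible when $\delta$ is small. This holds because $f$ has finitely many critical values and nonsingularity along proper faces is an open condition. They end at $f+\delta\in\cU_P$. By Lemma~\ref{lem:finite}, the admissible $f_b$ therefore define stops in $\cS_P$.

\emph{Step 2: the torus.} For a simple singularity, the map from the base of the miniversal deformation to the unordered set of critical values is finite and weighted homogeneous. It is a covering over the locus where the critical values are distinct \cite{Loo}. Fix small distinct positive numbers $\delta_1,\dots,\delta_\mu$. Let $T^\mu\subset\Delta$ be a component of the set where the local critical values $\kappa_1,\dots,\kappa_\mu$ satisfy $|\kappa_c|=\delta_c$. It is a finite cover of a torus, hence a torus. A loop in it is determined up to homotopy by the winding numbers $w_c$ of the $\kappa_c$. Translating the stops $F_{f_b}$ gives the map $\TT\times T^\mu\to\cS_P$.

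\emph{Step 3: it is essential.} Let $\mathbb K=\QQ(t_0,\dots,t_m)$. Regard $\mathbb K$ as the rank one local system on $\TT$ with holonomy $t_i$ along the $q_i$-circle, and pull it back to $Y$. The groups $H_i(F;\mathbb K)$ form local systems on $\cS_P$. A loop $\ell$ of stops thus has a Lefschetz number $\Lef(\ell)\in\mathbb K$ that depends only on its homotopy class. For the constant loop it equals $\chi(F)=(-1)^m\Vol(P)$ by \cite{Kou}. The translation loop $\gamma\in\pi_1(\TT)$ acts by the scalar $t^\gamma$.

Let $R_b\subset F_{f_b}^\circ$ be the complement of the part lying over $\bigcup_j B_j\cap\{|f_b|<\epsilon\}$. By the three conditions in Step 1, the spaces $R_b\subset Y$ form a locally trivial family over all of $\Delta$. So loops in $T^\mu$ act trivially on $H_*(R_b;\mathbb K)$.

Now apply Morse theory to $-\log|f_b|$ on the remaining part. There are no boundary critical points. There is one nondegenerate critical point of index $m$ for each $\kappa_c$, and these lie on distinct levels. Hence $H_*(F_{f_b}^\circ,R_b;\mathbb K)$ is concentrated in degree $m$, and it has a monodromy-invariant filtration by $\mu$ lines. The $c$th critical point stays over a ball and has $q_0=-\frac1{2\pi}\arg\kappa_c$. So the monodromy on the $c$th line is $\pm t_0^{-w_c}$.

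For the loop $\ell$ with data $(\gamma,w)$ we obtain
\[
\Lef(\ell^2)=(-1)^m\,t^{2\gamma}\Bigl(\Vol(P)-\mu+\sum_ct_0^{-2w_c}\Bigr).
\]
All coefficients in the bracket are positive. The right side therefore equals $(-1)^m\Vol(P)$ only if $\gamma=0$ and $w=0$.
\end{proof}

\subsection{Essential tori in $\FIPS$}

\begin{lem}\label{lem:bound}
An essential torus in $\cU_P$ has dimension at most $|A|$. An essential torus in $\FIPS$ has dimension at most $|A|-m-1$.
\end{lem}

\begin{proof}
An essential map from $T^k$ lifts to a covering space with fundamental group $\ZZ^k$. The composite of the lift with the classifying map to $B\ZZ^k$ is an equivalence, so this covering space has nonzero $H^k(-;\QQ)$. By the Andreotti--Frankel theorem, the smooth affine variety $\cU_P$ has the homotopy type of a complex of dimension at most $|A|$. The same then holds for its covering spaces, which proves the first claim.

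A covering space of $\FIPS$ has the form $\cU'\hq\TT$ for a covering space $\cU'$ of $\cU_P$. As the stabilizers are finite, its rational cohomology has a top nonzero degree $k'$, and $k'\ge k$. The spectral sequence of the principal $\TT$-bundle over it gives $H^{k'+m+1}(\cU';\QQ)\ne0$. Hence $k+m+1\le|A|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

In the situation of Proposition~\ref{prop:torus}, the space $\cS_P$ contains an essential torus of dimension $\mu+m+1$. Since $\pi_1(\cS_P\hq\TT)$ is the quotient of $\pi_1(\cS_P)$ by the image of $\pi_1(\TT)$, the torus $T^\mu$ is essential in $\cS_P\hq\TT$. By Lemma~\ref{lem:bound}, part (1) follows once we find examples with
\begin{equation}\label{eq:goal}
|A|-m-1<\mu<\Vol(P).
\end{equation}

\emph{The case $m=2$.} The dual Hesse arrangement $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$ consists of nine lines. Its singularities are twelve triple points, each of type $D_4$ with Milnor number $4$. In general linear coordinates it is defined by a polynomial $f_0(z_1,z_2)$ of degree $9$ that is nonsingular along the proper faces of its Newton triangle, and all twelve points lie in $(\CC^*)^2$.

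Let $f=f_0(z_1^2,z_2^2)$. Then $P$ is $18$ times the standard triangle, and $f$ has $48$ points of type $D_4$. So $\mu=192$, $|A|=190$ and $\Vol(P)=324$, and \eqref{eq:goal} holds. Every lattice polygon has a regular unimodular triangulation, which gives the smooth crepant resolution.

\emph{The case $m\ge3$.} Let $e_1,\dots,e_m$ be the standard basis and put $e_0=-\sum_{i\ge1}e_i$. Let $P$ be the convex hull of $e_0,\dots,e_m$, regarded as a lattice simplex for a lattice $\Xi\supset\ZZ^m$ of index $d$. Put
\[
f=\sum_{i=0}^mz^{e_i}-(m+1).
\]
It is nonsingular along the proper faces. Its singular zeros are the $d$ points where every $z^{e_i}$ equals $1$, and these are nodes. Thus $\mu=d$ and $\Vol(P)=(m+1)d$.

For $\Xi=\frac1k\ZZ^m$ we have $d=k^m$ and $|A|=\frac{m+1}{m!}k^m+O(k^{m-1})$. As $(m+1)/m!\le2/3$, the inequality \eqref{eq:goal} holds for large $k$. For $k=1$, coning the boundary of $P$ to the origin gives a regular unimodular triangulation. Dilations inherit such triangulations \cite[Theorem 4.8]{HPPS}. This proves (1).

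For (2), take $\Xi=\ZZ^m+\ZZ\cdot\frac15(e_1+2e_2+3e_3)$, so that $\mu=5$. Consider a point of $\Xi\setminus\ZZ^m$. Its first four barycentric coordinates are distinct and differ by multiples of $\frac15$. If they were nonnegative, their sum would be at least $\frac65$. So no such point lies in $P$, and $A=\{0,e_0,\dots,e_m\}$.

The vertex coefficients make $\cU_P$ a bundle over $(\CC^*)^{m+1}$ whose fiber is a plane with $m+1$ punctures. Hence $\pi_1(\cU_P)$ has cohomological dimension at most $m+2$. The vertex coefficients also show that $\pi_1(\TT)$ injects into $\pi_1(\cU_P)$, and the quotient is $\pi_1(\FIPS)$. A copy of $\ZZ^2$ in $\pi_1(\FIPS)$ would have a preimage of cohomological dimension $m+3$, which is impossible. On the other hand, Proposition~\ref{prop:torus} gives a copy of $\ZZ^5$ in both $\pi_1(\cS_P)$ and $\pi_1(\cS_P\hq\TT)$.\qed

\appendix
\section{Families of tight contact structures}\label{app}

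This appendix proves Proposition~\ref{prop:input}. The difficulty is that the surfaces along which we must cut $Y$ and $O$ can acquire extra dividing curves by folding. We handle this by comparing with circle-invariant structures, where the same folding occurs and is described by curves on a surface.

\subsection{Background}

Contact structures are positive and cooriented. For a compact tight $(M,\xi)$ with convex or empty boundary, let $\cT(M)$ be the space of tight structures equal to $\xi$ near $\partial M$. A surface $S\subset M$ is either closed or has Legendrian boundary with a \emph{standard collar}. Such a collar is modeled on $\ker(\sin(2\pi ky)\,ds+\cos(2\pi ky)\,dt)$, where $k\ge1$, $\partial M=\{s=0\}$ and $S=\{t=0\}$.

Let $\beta$ be the restriction of a contact form to $S$. Then $S$ is convex when some function $v$, standard in the collar, satisfies
\begin{equation}\label{eq:convex}
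v\,d\beta+\beta\wedge dv>0 .
\end{equation}
Its dividing set is $v^{-1}(0)$. Multicurves always come with alternating signs on the complementary regions and with fixed endpoints. We write $M|S$ for $M$ cut along $S$, with corners rounded. We use the following known facts.

\begin{enumerate}[(F1)]
\item \emph{Genericity} (\cite{Gir91}, \cite[Proposition 3.1]{Hon}). Convexity is an open condition. It can be achieved by a $C^\infty$-small isotopy supported away from the boundary.

\item \emph{Flexibility} (\cite{Gir91}, \cite[Section 1]{GM}). The space of convex characteristic foliations on $S$ is equivalent to the space of dividing sets. On the space of contact structures making $S$ convex, passing to the characteristic foliation is a Serre fibration. Its fiber is equivalent to the space of structures with a prescribed germ along $S$. The homotopy type of $\cT(M)$ is unchanged by moving $\partial M$ through convex surfaces, by rounding corners, and by attaching invariant collars. These statements hold with parameters because \eqref{eq:convex} is linear in each of $\beta$ and $v$, and because Gray's vector field for a path of invariant structures on $S\times\RR$ is complete.

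\item \emph{Invariant structures} (\cite{Lut,Gir01}). An $S^1$-invariant structure $\ker(\beta+u\,dy)$ on $B\times S^1$ determines the multicurve $\Gamma=u^{-1}(0)\subset B$. For connected $B$ and nonempty $\Gamma$, this is an equivalence from invariant structures to multicurves. The same holds with a prescribed germ along $\partial B$. Indeed, for fixed $u$ the allowed $\beta$ form a nonempty convex set.

\item \emph{Multicurves} (\cite{Gra}). On a disc or an annulus, the isotopy class of a multicurve without contractible closed components is a contractible space. On a torus, the isotopy class of a nonempty essential multicurve is equivalent to the circle of its translates.

\item \emph{Balls} (\cite{Eli}, \cite[Theorem 1.1]{EM}). The space of tight structures on $\RR^3$ that are standard at infinity is contractible. Equivalently, $\cT(M)$ is contractible when $M$ is a tight ball with convex boundary.

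\item \emph{Solid tori} (\cite{Hon,Gir01}; see \cite{Mat}). Let $V=D^2\times S^1$ have $2k\ge2$ dividing curves parallel to $S^1$. Take a convex meridian disc whose boundary meets each of them once. Its dividing set depends only on the component of $\cT(V)$, and this gives a bijection from $\pi_0\cT(V)$ to the crossingless matchings of $2k$ points. An invariant structure is tight exactly when $\Gamma$ has no closed component, and it then corresponds to $\Gamma$.

\item \emph{Nonrotative layers} (\cite[Lemma 5.7]{Hon}, \cite[Section 2.1]{HKM}). Let $R$ be an annulus, and let $V=R\times S^1$ be tight with dividing curves parallel to $S^1$. It is \emph{nonrotative} if every convex torus parallel to the boundary has this same slope. Take a convex annulus $R\times\{pt\}$ whose boundary meets each dividing curve once. Then $V$ is nonrotative exactly when a dividing arc of this annulus joins its two boundary circles. In that case its dividing set $\Gamma$ depends only on the component of $\cT(V)$, and the structure is isotopic to the invariant one with multicurve $\Gamma$.
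\end{enumerate}

\subsection{Cutting along levels}

Let $\cX$ be a union of components of $\cT(M)$. Let $S_t$ be a smooth family of disjoint surfaces with standard collars, indexed by an interval or a circle. We call them \emph{levels}. For a finite nonempty set $I$ of indices, let $\cX_I\subset\cX$ be the open set where $S_t$ is convex for all $t\in I$.

\begin{lem}\label{lem:levels}
Let $\cP\subset\cX$ be a subspace, each member of which has a convex level. If $\cP\cap\cX_I\to\cX_I$ is an equivalence for every $I$, then so is $\cP\to\cX$.
\end{lem}

\begin{proof}
Let $\cX'$ be the union of the $\cX_I$. These sets form an open cover closed under finite intersections, so $\cP\to\cX'$ is an equivalence by \cite[Theorem 6]{McC}.

It remains to deform a family indexed by a $j$-disc, with boundary in $\cX'$, into $\cX'$ relative to its boundary. Fix $j+1$ levels with disjoint neighborhoods. By (F1), each parameter has a neighborhood over which any one of these levels can be made convex by a single small isotopy supported near that level. Remove a thin boundary collar from the disc. Cover the rest by such neighborhoods, and refine the cover to $j+1$ families of pairwise disjoint open sets. Over the sets of the $i$th family, apply the isotopies at the $i$th level, cut off in the parameter. These isotopies do not interfere with one another. If they are small enough, the collar stays in the open set $\cX'$.
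\end{proof}

\begin{lem}\label{lem:cut}
Let $\xi\in\cX$, and let $S$ be a convex disc or annulus with an invariant neighborhood $S\times[0,1]$. Suppose that:
\begin{enumerate}[(i)]
\item whenever $S\times\{t\}$ is convex for a member of $\cX$, its dividing set is isotopic to that of $S$;
\item $\cT(S\times[0,1])$ is contractible.
\end{enumerate}
Then gluing gives an equivalence from a union of components of $\cT(M|S)$ to $\cX$.
\end{lem}

\begin{proof}
Let $\cP\subset\cX$ consist of the structures equal to $\xi$ on $S\times[0,1]$. This is a union of components of $\cT(M|S)$, and all levels are convex for its members. Let $I=\{t_1<\dots<t_k\}\subset(0,1)$. By (i), (F2) and (F4), the space $\cX_I$ fibers over a contractible space of foliations. It is thus equivalent to the space of members of $\cX$ that equal $\xi$ near the levels in $I$. By (ii), we may further require them to equal $\xi$ on $S\times[t_1,t_k]$. The resulting space is equivalent to $\cP$, since the two differ by invariant collars. Now apply Lemma~\ref{lem:levels}.
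\end{proof}

For a disc, (ii) is (F5). A product disc can be made convex with a standard collar, and tightness forces its dividing set to be a single arc, so (i) holds for any $\cX$. Together with (F2), this proves Proposition~\ref{prop:input}(3).

\begin{lem}\label{lem:blocks}
Every component of $\cT(V)$ in (F6), and every nonrotative component in (F7), is contractible. If the boundary germ is invariant, the invariant structures in such a component form a nonempty contractible space.
\end{lem}

\begin{proof}
For a solid torus, apply Lemma~\ref{lem:cut} to a meridian disc. Condition (i) is (F6), and the cut manifold is a ball.

For a layer, take an invariant representative and cut along $R\times\{pt\}$. Condition (i) is (F7). Both the cut manifold and the manifold in (ii) are copies of $R\times[0,1]$. Let $c\subset R$ be an arc parallel to a dividing arc that joins the two boundary circles. After rounding corners, $c\times[0,1]$ is a product disc, and it cuts $R\times[0,1]$ into a ball. So $\cT(R\times[0,1])$ is contractible by Lemma~\ref{lem:cut} and (F5). This gives (ii) and the contractibility of the component.

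By (F6) and (F7), the invariant structures in a component are those whose multicurve lies in one isotopy class. The last claim follows from (F3) and (F4).
\end{proof}

\subsection{Comparison with invariant structures}

Suppose now that the levels fiber $M$ over a circle, and let $\cX$ be the component of $\xi$. Let $B\times S^1\subset M$ be a region on which $\xi$ is invariant and which meets $S_t$ in $c_t\times S^1$, for a curve or arc $c_t\subset B$. Call a structure, or a foliation on a level, a \emph{model} if it is invariant on this region and agrees with $\xi$ elsewhere. A \emph{slab} is the piece of $M$ between two consecutive levels of a finite set $I$.

On $c_t\times S^1$, a model foliation is given by $\beta=g(\theta)\,d\theta+u(\theta)\,dy$, where $\theta$ parameterizes $c_t$. If $v$ satisfies \eqref{eq:convex} there, then so does its average over $y$. For $v=v(\theta)$, the inequality reads
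\begin{equation}\label{eq:turn}
vu'-uv'>0 .
\end{equation}
So convexity requires the zeros of $u$ to be simple, which means that $c_t$ is transverse to $\Gamma$. When this holds, a solution $v$ has exactly one zero between consecutive zeros of $u$.

\begin{lem}\label{lem:compare}
Assume the following.
\begin{enumerate}[(a)]
\item For a model structure in $\cX$, the multicurve $\Gamma$ meets every $c_t$, and $S_t$ is convex when the intersection is transverse.
\item The convex model foliations on a level map by an equivalence onto a union of components of the space of convex foliations. This union contains all convex foliations induced by members of $\cX$.
\item For a slab $V$ with model boundary germ, every component of $\cT(V)$ that arises from $\cX$ is contractible. The model structures in it form a nonempty contractible space.
\end{enumerate}
Then the model structures in $\cX$ form a subspace equivalent to $\cX$. Hence $\cX$ is equivalent to the isotopy class of the multicurve of $\xi$ in $B$.
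\end{lem}

\begin{proof}
Let $\cP$ be the space of model structures in $\cX$. By (a) and Sard's theorem, each has a convex level. Restrict both $\cP\cap\cX_I$ and $\cX_I$ to foliations on the levels in $I$. By (b), the two bases are equivalent.

By (F2), the homotopy fiber for $\cX_I$ consists of the tuples of tight structures on the slabs that glue to a member of $\cX$. By (F3), the restriction map on $\cP\cap\cX_I$ is equivalent to the restriction of multicurves to the $c_t$, which is a fibration. Its homotopy fiber therefore consists of the tuples of model structures that glue to a member of $\cX$. By (c), the two fibers are equivalent.

Lemma~\ref{lem:levels} now gives $\cP\simeq\cX$. In particular $\cP$ is connected, and (F3) identifies it with an isotopy class of multicurves.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:input}(1)}

Take $M=Y=B\times S^1$, where $B$ has coordinates $(q_0,\theta)$ and the circle has coordinate $y=q_1$. Let $S_t=\{q_0=t\}$.

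Every member of $\cX$ is isotopic to $\xi$. In the cyclic cover that unwraps $q_0$, any compact set lies in a $q_0$-invariant layer for $\xi$, and such a layer is nonrotative by (F7). So for any member of $\cX$, every convex torus isotopic to $S_t$ has dividing curves parallel to the $y$-circles, and every slab between convex levels is nonrotative. Condition (c) now follows from Lemma~\ref{lem:blocks}.

Suppose that $\Gamma$ missed $c_t$ for a model structure in $\cX$. Then $S_t$, and a small convex perturbation of it, would have characteristic foliation transverse to the $y$-circles. The closed leaves of the perturbation, and hence its dividing curves, would have the wrong slope. So $\Gamma$ meets $c_t$. If the intersection is transverse, \eqref{eq:turn} can be solved, which gives (a).

The convex model foliations with $2k$ zeros form a space equivalent to the circle of translates of those zeros. By (F2) and (F4), it is equivalent to the space of convex foliations with $2k$ dividing curves parallel to the $y$-circles. This gives (b).

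By Lemma~\ref{lem:compare}, the space $\cX$ is equivalent to the isotopy class of the signed multicurve $\{\sin\theta=0\}\subset B$. By (F4), translation in $\theta$ therefore gives an equivalence $\RR/2\pi\ZZ\to\cX$. We also have $\Diff_0(T^3)\simeq T^3$ \cite{Hat76,Hat83}. Comparing the fibration $\Diff_0(Y)\to\cX$ with the projection $T^3\to\RR/2\pi\ZZ$ shows that the inclusion of $\TT$ in its fiber is an equivalence. That fiber is then connected, so it is $\Cont_0(Y)$.\qed

\subsection{Proof of Proposition~\ref{prop:input}(2)}

\emph{The levels.} Choose integral coordinates $(x,y)$ on $\TT$ with $x$ a positive multiple of $2q_0+nq_1$. In this subsection $\alpha=\cos\theta\,dq_0+\sin\theta\,dq_1$. The function $u=\alpha(\partial_y)$ vanishes on two tori. One is $\{r=n/2\}$, which lies inside $H$. The other is the antipodal torus $\{\theta=\theta_*\}$, which lies inside $O$. Let $B\times S^1\subset O$ be a thin layer around the latter, where $B$ is an annulus with coordinates $(x,\theta)$. The levels are the annuli $S_t=O\cap\{x=t\}$.

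Let $X_\pm$ be the translation field preserving $T_\pm$, normalized by $dx(X_\pm)=1$, and put $v_\pm=\alpha(X_\pm)$. Up to a common positive factor, $v_-=\sin\theta$ and $v_+=n\cos\theta-\sin\theta$. On the part of $O$ between $T_\pm$ and $\{\theta=\theta_*\}$, the contact field $X_\pm$ is transverse to the levels. There $v_\pm$ is negative, except on half-discs of $S_t$ along $T_\pm$. These are the regions $r\ge0$ near $T_-$ and $r\le n$ near $T_+$.

By (F3), we can deform $\xi$ near $T_\pm$ through $X_\pm$-invariant structures, keeping $\{v_\pm=0\}$ fixed, so that all levels acquire standard collars. The tori $T_\pm$ stay convex, so rigidity is unaffected. By Gray's theorem we may instead keep $\xi$, and move $O$ and its levels by an isotopy supported near $T_\pm$.

\emph{Condition (a).} For a model structure, $u$ has opposite signs at the two ends of $c_t$. If it has $k$ zeros, all simple, then $k$ is odd, and \eqref{eq:turn} has a solution that matches $v_\pm$ at the ends and has $k-1$ zeros. So $S_t$ is convex. Its dividing set consists of the arcs cutting off the half-discs, together with $k-1$ circles parallel to the $y$-circles.

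\emph{Condition (b).} Let $l$ be the total number of half-discs. Suppose that $S_t$ is convex for some member of $\cX$, with positive and negative regions $R_\pm$. The number $\chi(R_+)-\chi(R_-)$ is a relative Euler number, so it equals $l$, as it does for $\xi$. There are $l$ dividing arcs, so $\chi(R_+)+\chi(R_-)=l$ as well. Thus $\chi(R_+)=l$.

By tightness, each disc component of $R_+$ contains one of the $l$ positive intervals of $\partial S_t$. Hence $R_+$ consists of the $l$ half-discs and some essential annuli. The dividing set is therefore of the type found in (a), for some odd $k$. For each $k$, the convex foliations of this type form a contractible space by (F2) and (F4). So do the model foliations with $k$ simple zeros. This proves (b).

\emph{Condition (c).} A slab $V$ is a solid torus. Suppose that $u$ has $k$ and $k'$ zeros on the two levels bounding it. When corners are rounded, the endpoints of the arcs on one level are joined to those on the other with a shift by one. So the arcs along each of $T_\pm$ join up into a single closed curve. Thus $\partial V$ has $(k-1)+(k'-1)+2=k+k'$ dividing curves, all longitudinal. By (F6) and Lemma~\ref{lem:blocks}, the components of $\cT(V)$ are contractible, and their number is the number of crossingless matchings of $k+k'$ points.

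Model structures on $V$ correspond to multicurves in a rectangle of $B$ with $k+k'$ endpoints. Those with a closed component are overtwisted by (F6). The others form one contractible space for each matching, by (F3) and (F4). By the count above, it suffices to show that these are tight and that distinct matchings give nonisotopic structures.

Lift $V$ to $\RR_x\times J\times S^1_y$, where $J$ is an interval of angles that contains those occurring in $O$ and omits $r=n/2$. Away from the lift of $B\times S^1$, the structure $\xi$ is invariant in $y$, and $u$ has no zeros. Extend a model structure on $V$ by $\xi$ there. On the rest of the lift of $B\times S^1$, use (F3) to extend by a fixed invariant structure whose multicurve consists of half-lines parallel to the $x$-axis.

This embeds $V$ in an invariant solid torus over a large disc. The multicurve on that disc is the given matching, and the structure outside $V$ does not depend on the matching. By (F6), these solid tori are tight and pairwise nonisotopic. The same then holds for the model structures on $V$, which proves (c).

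By Lemma~\ref{lem:compare}, the space $\cX$ is equivalent to the isotopy class of the core circle of the annulus $B$. This is contractible by (F4), so $O$ is rigid.\qed

\end{document}
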